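\documentstyle[pra,aps,twocolumn]{revtex}
\begin{document}
\def\Tr{{\rm Tr}\,}
\def\la{\langle}
\def\ra{\rangle}

\title{On balance of information for mixed states in bipartite quantum communication systems: loss without entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the balance of information in closed bipartite communication systems to mixed states. For any number of copies and of rounds, the information that fails to become local, plus the number of qubits sent, is bounded below by an explicit single-copy quantity. Both terms can vanish per copy only if the state is separable and the partial transpose of each of its spectral projectors is a projector. Hence the regularized two-way information deficit is positive for almost all separable states. When one party holds a qubit, we find all states with a lossless balance. Finally, we construct separable $d\times d$ states that lose $\log d-O(\log\log d)$ bits per copy under classical communication, while no state need lose more than $\log d$.
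\end{abstract}

\section{Introduction}

Energy is conserved, yet only part of it can be put to use. One would like to make an equally definite statement about the information shared by two distant laboratories. How much of it can they bring into local form, and how many qubits must they exchange to do so?

The question grew out of the analogy between entanglement processing and thermodynamics \cite{PR}. R., M. and P. Horodecki \cite{HHH} assigned to a system the informational content $\log\dim-S$ and treated transmitted qubits as work. For a pure total state they showed that the two local contents and twice the entanglement have a constant sum. They left the general formalism for mixed states undeveloped.

Later, Oppenheim {\it et al.} \cite{OHHH} introduced the information deficit, the part of the content that classical communication cannot localize. The deficit is at least the relative entropy of entanglement \cite{long}, so its rate per copy is positive for all entangled states \cite{Piani}. The semidefinite bounds of Ref. \cite{Synak} also reduce to entanglement measures in the cases evaluated there.

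For separable states the deficit can be positive for a single copy \cite{long}, and for many copies with one-way communication \cite{long,Devetak}. Rossetti {\it et al.} \cite{Rossetti} characterized the vanishing of related single-copy entropy gaps. The one-way results do not settle the two-way problem: in the related task of randomness distillation a second round does help \cite{Wilde}. Recent work on the equality of entanglement cost and distillable entanglement \cite{Dong} concerns quantities that vanish on separable states. To our knowledge, no separable state has been shown to have a positive deficit when both the copies and the rounds are unlimited.

Here we show that almost all separable states have one, that a sublinear number of qubits cannot remove it, and that it can be nearly as large as for a maximally entangled state. Section II describes the model. Section III derives the balance inequality, and Sec. IV finds the states for which the bound vanishes. Section V solves the qubit-qudit case and gives examples. Section VI constructs the states with almost maximal loss.

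\section{Closed quantum communication system: the model}

All spaces are finite dimensional, and $\log$ has base two. Alice and Bob start from
\begin{equation}
\Omega=\varrho^{\otimes n}\otimes\tau .
\end{equation}
The ancilla $\tau$ consists of any number of local registers, each pure or maximally mixed. A {\it protocol} $\Lambda$ is a finite sequence of the following operations:
\begin{itemize}
\item local unitaries and local dephasing;
\item classical communication, in which a register is completely dephased and handed to the other party;
\item quantum communication, in which a register of dimension $k$ is handed over intact, at the price of $\log k$ units of work.
\end{itemize}
Let $W$ be the total work. The amount of classical communication and the number of rounds are unrestricted. These are the operations of Refs. \cite{HHH,long}. Unlike Ref. \cite{HHH}, we do not count the dephasing environment as part of the laboratories.

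Put $\Omega'=\Lambda(\Omega)$, and write $I_X=\log\dim{\cal H}_X-S(X)$. The total dimension is fixed, so
\begin{equation}
I_A+I_B+nI(A{:}B)_\varrho=I_A'+I_B'+L,
\label{balance}
\end{equation}
where $I(A{:}B)$ is the mutual information and
\begin{equation}
L=S(\Omega'_A)+S(\Omega'_B)-S(\Omega).
\end{equation}
The {\it loss} $L$ is the entropy produced plus the correlations left over. For a pure state and no dephasing, $I(A{:}B)$ and $L$ are twice the initial and final entanglement. Equation (\ref{balance}) is then the conservation law of Ref. \cite{HHH}. In general it is only an identity, and the problem is to find how small $L$ can be.

{\bf Definition.} The {\it localization cost} and the {\it regularized deficit} are
\begin{equation}
K(\varrho)=\inf_{n,\Lambda}\frac{L+W}{n},\qquad
\Delta^\infty(\varrho)=\inf_{n,\Lambda:\,W=0}\frac Ln .
\end{equation}
A state is {\it lossless} if $K(\varrho)=0$.

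Clearly $K\le\Delta^\infty$. Allowing ancillas only strengthens our lower bounds. Our upper bounds use at most pure ancillas, which do not change the regularized deficit \cite{long}.

\section{Balance of information: formal description}

Let $\Gamma$ denote transposition on Bob's side. Write $\varrho=\sum_k\lambda_k\Pi_k$ with distinct $\lambda_k>0$. For complex $z$ put
\begin{equation}
V(z)=(\varrho^z)^\Gamma=\sum_k\lambda_k^z\,\Pi_k^\Gamma ,
\end{equation}
and for real $t$ put
\begin{equation}
\omega_t=V(\textstyle{\frac12}+it)^\dagger\, V(\frac12+it).
\end{equation}
Since $\Gamma$ preserves the Hilbert-Schmidt norm, $\omega_t$ is a density matrix. With $S_\alpha$ the R\'enyi entropy, define
\begin{eqnarray}
\gamma(t)&=&\sup_{-1<s<1}s\,[S_{1/(1-s)}(\omega_t)-S(\varrho)],\\
{\cal B}(\varrho)&=&\int_{-\infty}^{\infty}\frac{\gamma(t)\,dt}{\cosh 2\pi t}.
\end{eqnarray}
The entropy $S_\alpha$ is continuous and nonincreasing in $\alpha$. Therefore $\gamma(t)\ge0$, with equality exactly when $S(\omega_t)=S(\varrho)$. By continuity in $t$,
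\begin{equation}
{\cal B}(\varrho)=0\iff S(\omega_t)=S(\varrho)\ \mbox{for all }t.
\label{zero}
\end{equation}
Let $E_R^\infty$ be the regularized relative entropy of entanglement.

{\bf Theorem 1.} {\it Every protocol on $n$ copies satisfies
\begin{equation}
L+W\ge n\max\{{\cal B}(\varrho),E_R^\infty(\varrho)\}.
\label{main}
\end{equation}
Moreover, for $-1<s<1$,}
\begin{equation}
(1+s)L+2|s|W\ge ns\,[S_{1/(1-s)}(\omega_0)-S(\varrho)].
\label{single}
\end{equation}

The term $E_R^\infty$ is a routine extension of Ref. \cite{long} to $W>0$. The new term is ${\cal B}$.

To prepare the proof, let $|m\ra$ be a product eigenbasis of $\Omega'_A\otimes\Omega'_B$. Put $P_m=\la m|\Omega'|m\ra$, and let $H$ be the Shannon entropy of $P$. Subadditivity and the unitality of $\Lambda$ give
\begin{equation}
0\le L_0:=H-S(\Omega)\le L .
\end{equation}
We first need a Schatten-norm form of the transposition bounds of Refs. \cite{HW,Rains}.

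{\bf Lemma 1.} {\it For every operator $X$ and $1\le p<\infty$,}
\begin{equation}
\Big(\sum_m|\la m|\Lambda(X)|m\ra|^p\Big)^{1/p}\le2^{W|1-2/p|}\,\|X^\Gamma\|_p .
\end{equation}

{\it Proof.} Follow $\|X^\Gamma\|_p$ through the protocol, with $\Gamma$ acting on whatever Bob currently holds. Local unitaries preserve this norm. Dephasing acts on $X^\Gamma$ as a pinching and cannot increase it. Handing over a dephased register changes nothing, because that register is diagonal.

Handing over an intact register of dimension $k$ transposes it, $Y\mapsto\sum_{ij}e_{ij}Ye_{ij}$, where the $e_{ij}$ are its matrix units. This map has norm 1 for $p=2$. It has norm at most $k$ for $p=\infty$ by the Cauchy-Schwarz inequality, and for $p=1$ by duality. By Riesz-Thorin interpolation its norm is at most $k^{|1-2/p|}$.

Finally, the numbers $\la m|\Lambda(X)|m\ra$ are the diagonal entries of $\Lambda(X)^\Gamma$ in a product basis. Their $\ell_p$ norm is at most $\|\Lambda(X)^\Gamma\|_p$. $\Box$

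{\it Proof of Theorem 1.} Let $|j\ra$ be an eigenbasis of $\Omega$, with eigenvalues $\pi_j$. The matrix $T_{mj}=\la m|\Lambda(|j\ra\la j|)|m\ra$ is doubly stochastic. Define
\begin{eqnarray}
f_m(z)&=&\la m|\Lambda(\Omega^z)|m\ra=\sum_{j:\,\pi_j>0}T_{mj}\pi_j^z,\\
u(z)&=&\sum_{m:\,P_m>0}P_m\log|f_m(z)/P_m^z| .
\end{eqnarray}
For $x={\rm Re}\,z\in(0,1]$, concavity gives $|f_m(z)|\le f_m(x)\le P_m^x$. Hence $u(z)\le0$.

On the real axis, $u$ is also bounded below. Jensen's inequality with the weights $T_{mj}\pi_j/P_m$ gives
\[
\log\frac{f_m(x)}{P_m}\ge(x-1)\sum_j\frac{T_{mj}\pi_j}{P_m}\log\pi_j .
\]
Averaging over $m$, we get
\begin{equation}
u(x)\ge-(1-x)L_0 .
\label{real}
\end{equation}

Next we use Hirschman's form of the three-lines theorem \cite{Hirschman} (see Ref. \cite{SBT} for its use in entropy inequalities). If $g$ is bounded and holomorphic on the strip $\frac12\le{\rm Re}\,z\le1$, then
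\[
\log|g(\textstyle\frac34)|\le\displaystyle\int\frac{\log|g(\frac12+it)|+\log|g(1+it)|}{\cosh2\pi t}\,dt .
\]
Apply this to each $f_m(z)/P_m^z$, and use (\ref{real}) and $u\le0$. The result is
\begin{equation}
-\frac{L_0}4\le\int\frac{u(\frac12+it)}{\cosh2\pi t}\,dt .
\label{hir}
\end{equation}

Now fix $z=\frac12+it$, and put $p=2/(1-s)$. By Jensen's inequality,
\[
\sum_mP_m\log\frac{|f_m(z)|^p}{P_m}\le\log\sum_m|f_m(z)|^p,
\]
so that $u(z)\le\log\|f(z)\|_p+sH/2$. The spectrum of $\tau$ is flat, and therefore
\[
\log\|(\Omega^z)^\Gamma\|_p=-\frac s2\,[nS_{1/(1-s)}(\omega_t)+S(\tau)].
\]
Lemma 1 and $H=nS(\varrho)+S(\tau)+L_0$ then give
\begin{equation}
2u(z)\le2|s|W+sL_0-ns[S_{1/(1-s)}(\omega_t)-S(\varrho)].
\label{upper}
\end{equation}
At $t=0$, this and (\ref{real}) yield (\ref{single}). For general $t$, optimizing over $s$ gives $2u(z)\le2W+L_0-n\gamma(t)$. Insert this in (\ref{hir}) and use $\int dt/\cosh2\pi t=\frac12$. We obtain $L_0+W\ge n{\cal B}(\varrho)$.

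For the second bound, put $Y=\sum_mP_m|m\ra\la m|$ and $\sigma=\Lambda^\dagger(Y)$. The operator Jensen inequality $\log\Lambda^\dagger(Y)\ge\Lambda^\dagger(\log Y)$ gives $S(\Omega\|\sigma)\le L_0$. If $Y$ is singular, apply it to $Y+\epsilon1$ and let $\epsilon\to0$.

The state $\sigma$ arises by running the protocol backwards on the separable state $Y$. If every transmitted register is dephased in that run, the result is a separable state $\sigma'$. A positive operator is at most $k$ times its image under the dephasing of a $k$-dimensional register, so $\sigma\le2^W\sigma'$. Hence $S(\Omega\|\sigma')\le L_0+W$. Tracing out the ancillas gives $nE_R^\infty(\varrho)\le L+W$. $\Box$

\section{Lossless balance: structure of the state}

Condition (\ref{zero}) equates entropies only, and one might expect it to have accidental solutions. Among separable states it has none.

{\bf Theorem 2.} {\it If $\varrho^\Gamma\ge0$, then ${\cal B}(\varrho)=0$ if and only if every $\Pi_k^\Gamma$ is a projector. Consequently, a lossless state is separable and all its $\Pi_k^\Gamma$ are projectors.}

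{\it Proof.} The last sentence follows from the first, from Theorem 1, and from the fact that $E_R^\infty>0$ for every entangled state \cite{Piani}.

Suppose that the $\Pi_k^\Gamma$ are projectors. They are mutually orthogonal and have the ranks of the $\Pi_k$, because $\Tr\Pi_k^\Gamma\Pi_l^\Gamma=\Tr\Pi_k\Pi_l$. Then $\omega_t$ has the spectrum of $\varrho$, and ${\cal B}=0$.

Conversely, let $\varrho^\Gamma\ge0$ and $S(\omega_t)=S(\varrho)$ for all $t$. We use natural logarithms in the rest of this proof.

{\it Step 1: $V(x)\ge0$ for all real $x$.}
Let $r$ be the maximal rank of $V(z)$. It is attained outside a discrete set. The entire matrix function
\[
N(z)=V(1-z)V(z)
\]
has rank at most $r$, and $N(\frac12+it)=\omega_t$. After removal of a fixed power of the variable, its characteristic polynomial is monic of degree $r$ with entire coefficients. Call the roots $\mu_1,\dots,\mu_r$. Their product $e(z)$ is entire. It is not identically zero, since $\omega_t$ has rank $r$ for almost all $t$.

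Outside a closed discrete set $\Sigma$, the roots are nonzero and locally holomorphic, and they can be continued along every path. Choose $z_0\notin\Sigma$ with ${\rm Re}\,z_0=\frac12$. Then all $\mu_i(z_0)>0$. The identity
\begin{equation}
\sum_i\mu_i\ln\mu_i=-S(\varrho)
\label{const}
\end{equation}
holds on a vertical segment through $z_0$. It therefore holds near $z_0$ and survives analytic continuation.

Suppose that $e(z_1)=0$. Travel from $z_0$ to a small circle about $z_1$, go round it $r!$ times, and return along the same path. Each $\mu_i$ returns to itself. The function $\mu_i(z_1+w^{r!})$ is single valued and bounded near $w=0$, hence holomorphic there. Let $n_i\ge0$ be its order of vanishing. At least one $n_i$ is positive, since $e(z_1)=0$.

Along our path, $\ln\mu_i$ gains $2\pi i\,n_i$. Comparing (\ref{const}) before and after gives $\sum_in_i\mu_i(z_0)=0$, which is impossible.

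Thus $e$ has no zeros, and $V(z)$ has rank $r$ everywhere. For real $x$, the matrix $V(x)$ is Hermitian, continuous and of constant rank, so its signature is constant. Since $V(1)=\varrho^\Gamma\ge0$, the claim follows.

{\it Step 2: $V(x)=e^{x\Theta/2}Ge^{x\Theta/2}$ for a Hermitian $\Theta$ and a constant $G\ge0$.}
Restrict to the orthogonal complement of the common kernel of the $V(x)$. There, for $v\neq0$, the function $\la v|V(x)|v\ra$ is a nonzero, nonnegative, finite sum of real exponentials. By positivity of $V(x)$, the sets
\[
F_\theta=\{v:\ \la v|V(x)|v\ra=O(e^{\theta x})\ \mbox{as }x\to+\infty\}
\]
are nested subspaces. Let $\theta_1<\theta_2<\dots$ be the values at which they jump. Let $E_a$ project onto $F_{\theta_a}\ominus F_{\theta_{a-1}}$, with $F_{\theta_0}=\{0\}$, and put $\Theta=\sum_a\theta_aE_a$.

The matrix $G(x)=e^{-x\Theta/2}V(x)e^{-x\Theta/2}$ is positive, and its diagonal blocks are bounded as $x\to+\infty$. So $G(x)$ itself is bounded there, and it is a finite sum
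\[
G(x)=\sum_{\nu\ge0}e^{-\nu x}G_\nu .
\]
Here $G_0=\lim_{x\to+\infty}G(x)\ge0$. Each $E_aG_0E_a$ is positive definite on the range of $E_a$, because every nonzero vector in that range has leading exponent exactly $\theta_a$.

Let $\nu$ be the largest index with $G_\nu\ne0$, and suppose that $\nu>0$. Then $G_\nu=\lim_{y\to-\infty}e^{\nu y}G(y)\ge0$. Since $\Gamma$ preserves the Hilbert-Schmidt product,
\begin{equation}
\Tr V(x)V(y)=\Tr\varrho^{x+y}.
\label{hs}
\end{equation}
With $c=x+y$, this reads
\[
\Tr\,G(x)e^{c\Theta/2}G(y)e^{c\Theta/2}=\Tr\varrho^c .
\]
Fix $c$, multiply by $e^{\nu y}$, and let $y\to-\infty$. We get $\Tr G_0e^{c\Theta/2}G_\nu e^{c\Theta/2}=0$. By positivity, $G_0e^{c\Theta/2}G_\nu=0$ for all real $c$.

It follows that $G_0E_aG_\nu=0$ for each $a$. Multiplying on the left by $E_a$ and using the definiteness of $E_aG_0E_a$, we find $E_aG_\nu=0$ for each $a$. This contradicts $G_\nu\ne0$. Hence $G(x)$ is constant.

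{\it Step 3: equality in Jensen's inequality.}
Put $Y=V(\frac12)\ge0$, so that $\omega_0=Y^2$. Step 2 gives
\[
\Tr Ye^{\Theta/2}=\Tr V(1)=1 .
\]
Differentiating (\ref{hs}) in $y$ at $x=y=\frac12$ gives $\Tr Y^2\Theta=-S(\varrho)$.

Write $Y=\sum_iy_i|i\ra\la i|$ with $y_i>0$. Give the pair $(i,a)$ the probability $y_i^2\la i|E_a|i\ra$, and let $\xi=e^{\theta_a/2}/y_i$. Then
\[
{\rm E}\,\xi=1,\qquad{\rm E}\ln\xi=\textstyle\frac12[S(\omega_0)-S(\varrho)]=0 .
\]
By strict concavity of the logarithm, $\xi=1$ with probability one. Thus each $|i\ra$ lies in the range of a single $E_a$, and $y_i=e^{\theta_a/2}$.

So $Y=\sum_ae^{\theta_a/2}R_a$ with projectors $R_a\le E_a$, and $V(x)=\sum_ae^{\theta_ax}R_a$. Comparing coefficients, each $\Pi_k^\Gamma$ is one of the $R_a$. $\Box$

The partial transpose of a rank-one projector is a projector only if the vector is a product. A single entangled eigenvector with a simple nonzero eigenvalue therefore forces $K>0$. Separable states have positive volume \cite{volume}, and we arrive at the following conclusion.

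{\bf Corollary.} {\it If both local dimensions are at least two, almost every separable state has $\Delta^\infty\ge K>0$.}

The criterion is exact for measurements whose effects $M_m$ all have positive partial transpose (PPT). For such a measurement on $\Omega=\varrho^{\otimes n}$, put $v_m=\Tr M_m$ and $P_m=\Tr M_m\Omega$. Its observational entropy \cite{Rossetti} is $H=-\sum_mP_m\log(P_m/v_m)$.

In Sec. III, take $f_m(z)=\Tr(M_m\Omega^z)/v_m$, weight the $\ell_p$ norm by $v_m$, and replace $P_m^z$ by $(P_m/v_m)^z$. Lemma 1 then holds with $W=0$, by interpolation between $p=1$ and $p=\infty$. The same proof gives $H-nS(\varrho)\ge n{\cal B}(\varrho)$. Conversely, if the $\Pi_k^\Gamma$ are projectors, the spectral measurement of $\varrho$ is PPT and has $H=S(\varrho)$. Thus, {\it for a PPT state, the regularized PPT entropy gap vanishes exactly when the single-copy gap does.}

\section{Balance of information in qubit-qudit systems}

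When Alice holds a qubit, the necessary condition is also sufficient.

{\bf Theorem 3.} {\it A state on $C^2\otimes C^d$ is lossless if and only if
\begin{equation}
\varrho=\sum_j\sum_{i=0,1}|e^j_i\ra\la e^j_i|\otimes\varrho_{ji},
\label{form}
\end{equation}
where each $\{e^j_0,e^j_1\}$ is an orthonormal basis and the $\varrho_{ji}\ge0$ with different $j$ have orthogonal supports. In that case a protocol on one copy achieves $L=W=0$.}

{\it Proof.} Given (\ref{form}), Bob records $j$ in a pure ancilla and sends it to Alice. She rotates the $j$th basis to the standard one, and sends him the qubit and the record. Every transmitted register is already diagonal, so dephasing changes nothing. Bob ends with the whole system, and $L=W=0$.

Conversely, let $\varrho$ be lossless. By Theorem 2, $(\varrho^l)^\Gamma=(\varrho^\Gamma)^l$ for all $l\ge1$. The same holds for transposition on Alice's side, and hence for the spin flip $\vec\sigma\mapsto-\vec\sigma$. Expand in Pauli matrices, with coefficients acting on Bob's space:
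\[
\varrho=b+\vec\sigma\cdot\vec r,\qquad\varrho^l=y_0+\vec\sigma\cdot\vec y .
\]
The vector part of $\varrho\,\varrho^l$ is $b\vec y+\vec ry_0+i\,\vec r\times\vec y$. Flipping the product reverses all three terms. Flipping both factors reverses only the first two. The results must agree, so
\begin{equation}
\vec r\times\vec y=0\qquad\mbox{for every }l.
\label{cross}
\end{equation}
For $l=1$, this says that the three components of $\vec r$ commute. Let $F_v$, with $v\in R^3$, be their joint spectral projectors.

We claim that $F_vb^lF_w=0$ for all $l\ge0$ whenever $v\times w\ne0$. This is clear for $l=0$. Assume it for all exponents below $l$, and expand $\varrho^{l+1}$ into words in $b$ and $R=\sum_{u\neq0}(\vec\sigma\cdot u)F_u$.

A word whose runs of $b$ are all shorter than $l$ connects only parallel nonzero vectors. It therefore vanishes between $F_v$ and $F_w$. The remaining words are $b^{l+1}$, $Rb^l$ and $b^lR$. So the vector part of $F_v\varrho^{l+1}F_w$ is $(v+w)F_vb^lF_w$. Equation (\ref{cross}) for $\varrho^{l+1}$ now gives $(v\times w)F_vb^lF_w=0$, which proves the claim.

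For each axis $j$ containing a nonzero eigenvalue $v$, let ${\cal H}_j$ be the span of the ranges of all $b^lF_v$ with $v\ne0$ on that axis. By the claim, these spaces are mutually orthogonal. Each is invariant under $b$ and $\vec r$, and on ${\cal H}_j$ the operator $\vec r$ points along the axis $j$. On the complement of their sum, $\vec r=0$ and any axis will do. Diagonalizing Alice's spin along each axis gives (\ref{form}). $\Box$

In particular, {\it a two-qubit state is lossless exactly when it is classical on at least one side.}

To see the size of the effect, consider the normalized projector onto the triplet space of two qubits. This state is separable. The spectrum of $\omega_0$ is $(\frac34,\frac1{12},\frac1{12},\frac1{12})$, and (\ref{single}) with $s=-\frac12$ gives
\begin{equation}
L+2W\ge n[\log3-S_{2/3}(\omega_0)]>0.135\,n .
\end{equation}

For $W=0$ a shorter argument gives more. The proof of Lemma 1 shows that the protocol then acts on $\Omega^\Gamma$ as a unital channel. So $L\ge n[S(\varrho^\Gamma)-S(\varrho)]$ whenever $\varrho^\Gamma\ge0$. Here $\varrho^\Gamma$ has the spectrum $(\frac12,\frac16,\frac16,\frac16)$. Dephasing both qubits in the standard basis supplies an upper bound, and
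\begin{equation}
\textstyle0.207<\frac12\log\frac43\le\Delta^\infty\le\frac13 .
\end{equation}
In every dimension, Theorem 2 likewise shows that the only lossless Werner or isotropic state is the maximally mixed one.

\section{Entanglement-energy analogy: almost maximal loss without entanglement}

For any $d\times d$ state, Alice can dephase her system and send it, so $\Delta^\infty\le\log d$. A maximally entangled state attains this value. If entanglement accounted for most of the loss, separable states would stay far below it. They do not.

{\bf Theorem 4.} {\it For every $d\ge4$ there is a separable state on $C^d\otimes C^d$ with
\begin{equation}
\Delta^\infty\ge\log d-4\log\log d-25 .
\end{equation}
Its informational content is at least $\log d-3\log\log d-8$. Classical communication localizes at most $\log\log d+17$ bits of it per copy.}

We use a second bound. Let $\varrho=N^{-1}\sum_{z=1}^N\alpha_z\otimes\beta_z$ be a mixture of pure product states. Let $I_{\rm acc}$ be the supremum of the information about the uniform label $z$ obtainable from one copy, by measurements with rank-one product effects.

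{\bf Lemma 2.} {\it If $W=0$, then}
\[
L/n\ge S_\infty(\varrho_A)+S_\infty(\varrho_B)-S(\varrho)-I_{\rm acc}.
\]

{\it Proof.} Each $\Lambda^\dagger(|m\ra\la m|)$ is a separable state. Averaging over the ancilla gives a separable measurement $\{M_m\}$ on $\varrho^{\otimes n}$, with probabilities $P_m$ and with $\Tr M_m\le2^{-S(\tau)}$.

Refine it into effects $w_j\,a_j\otimes b_j$, where $a_j$ and $b_j$ are rank-one projectors. Call the outcome $J$, and put $q_j=\Tr(a_j\otimes b_j)\varrho^{\otimes n}$. The log-sum inequality gives $H\ge S(\tau)-{\rm E}\log q_J$. Hence
\begin{equation}
L\ge-{\rm E}\log q_J-nS(\varrho).
\label{obs}
\end{equation}

Let $Z=(Z_1,\dots,Z_n)$ be the labels, and put ${\cal X}=\Tr a_J\alpha_Z$ and ${\cal Y}=\Tr b_J\beta_Z$. Then $I(Z{:}J)={\rm E}\log({\cal XY}/q_J)$. Also,
\[
{\rm E}\,\frac{q_J}{\cal Y}\le\sum_jw_jq_j\Tr a_j\varrho_A^{\otimes n}\le2^{-nS_\infty(\varrho_A)},
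\]
and similarly with the parties exchanged. Apply Jensen's inequality to both estimates and add:
\begin{equation}
{\rm E}\log q_J\le I(Z{:}J)-nS_\infty(\varrho_A)-nS_\infty(\varrho_B).
\label{dv}
\end{equation}

The labels are independent, so $I(Z{:}J)\le\sum_iI(Z_i{:}J|Z_{\ne i})$. Fixing $Z_{\ne i}$ leaves a measurement with rank-one product effects on copy $i$. Hence $I(Z{:}J)\le nI_{\rm acc}$. This is the usual additivity argument for accessible information \cite{DLT}. Combining it with (\ref{obs}) and (\ref{dv}) proves the lemma. $\Box$

{\it Proof of Theorem 4.} We use a random construction of the kind familiar from data hiding \cite{HLSW,AL}. Put $T=\log d$ and $N=\lceil128dT^3\rceil$. Draw all $\alpha_z$ and $\beta_z$ independently from the Haar measure.

For a fixed unit vector $a$, the variable $y=d\la a|\alpha_z|a\ra$ has moments ${\rm E}\,y^k\le k!$, so ${\rm E}\,e^{y/2}\le2$. Its average over $z$ therefore exceeds 2 with probability at most $(2/e)^N$. The unit sphere has a $\frac14$-net of at most $81^d$ points, and the norm of a positive matrix is at most twice its largest expectation on that net. Thus
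\begin{equation}
\|\varrho_A\|\le4/d,\qquad\|\varrho_B\|\le4/d,
\label{marg}
\end{equation}
except with probability at most $2\cdot81^d(2/e)^N$.

Next put $\ell_z(a,b)=d^2\la a|\alpha_z|a\ra\la b|\beta_z|b\ra$. It has mean 1 and second moment at most 4. Since $(\ell-T)_+\le\ell^2/(4T)$, the mean of $\min(\ell_z,T)$ is at least $1-1/T$.

For nonnegative independent variables with second moments at most 4, the average falls $\epsilon$ below its mean with probability at most $e^{-N\epsilon^2/8}$. This follows from Markov's inequality and $e^{-y}\le1-y+y^2/2$. We take $\epsilon=1/T$.

Choose nets of mesh $1/(4d^2T)$ for $a$ and for $b$. They contain at most $(12d^2T)^{4d}\le e^{14dT}$ pairs, and passing to the nearest pair changes $\ell_z$ by at most $1/T$. Therefore
\begin{equation}
\frac1N\sum_z\min(\ell_z(a,b),T)\ge1-\frac3T\quad\mbox{for all }a,b,
\label{flat}
\end{equation}
except with probability at most $e^{-2dT}$. The failure probabilities sum to less than one, so we can fix a sample satisfying (\ref{marg}) and (\ref{flat}).

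Take any single-copy measurement with effects $w_j\,a_j\otimes b_j$. The numbers $Q_j=w_j/d^2$ form a probability distribution, and $P(j|z)=Q_j\ell_z(a_j,b_j)$. Let $\la\cdot\ra$ denote the average over $Q$ and uniform $z$. Then $\la\ell\ra=1$, and (\ref{flat}) gives $\la(\ell-T)_+\ra\le3/T$.

The mutual information is at most the mean relative entropy of $P(\cdot|z)$ to $Q$, which is $\la\ell\log\ell\ra$. We have $\ell\le d^2$, and $\ell\le2(\ell-T)_+$ whenever $\ell>2T$. So
\[
I_{\rm acc}\le\log(2T)+2T\cdot\frac6T=\log T+13 .
\]
Finally, $S(\varrho)\le\log N\le\log d+3\log T+8$, and (\ref{marg}) bounds both min-entropies below by $\log d-2$. The informational content is $2\log d-S(\varrho)$, and the part localized per copy is this quantity minus $L/n$. Lemma 2 now gives all three claims. $\Box$

\section{Summary}

For pure states, entanglement is the only nonlocal term in the balance of information \cite{HHH}. For mixed states we have found a second obstruction, ${\cal B}(\varrho)$, which is computed from one copy. It bounds the sum of the loss and the work, whatever the number of copies and rounds. It is positive for almost all separable states, and it leads to a complete classification of lossless qubit-qudit states. Under classical communication, a separable state can lose almost as much information as a maximally entangled one.

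Two questions remain. When both local dimensions exceed two, we have shown only that the condition of Theorem 2 is necessary for a lossless balance. It is satisfied by the states diagonal in the domino basis of Ref. \cite{domino}, and we do not determine their regularized deficit. Also, Theorem 4 is proved for $W=0$, and we do not know whether $K$ can be equally large for a separable state.

\end{document}
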